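\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\fa{\mathfrak a}
\newcommand\fz{\mathfrak z}
\newcommand\cP{\mathcal P}
\newcommand\cJ{\mathcal J}
\newcommand\uk{{\underline k}}
\newcommand\ph{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}

\title{A short proof of the Kath-Olbrich criterion\\ for compact quotients of Cahen-Wallach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
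\noindent Kath and Olbrich determined the parameters for which a Cahen-Wallach space has a compact quotient. We give a short, self-contained proof of their theorem. We also show that one definition in its statement needs a small correction.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a homogeneous pseudo-Riemannian manifold. A compact quotient, or compact Clifford-Klein form, of $X$ is a compact manifold $\Gamma\backslash X$, where $\Gamma$ is a discrete group of isometries whose action is proper and free. Every simply connected Riemannian symmetric space has one \cite{Bo}. In Lorentzian signature a discrete group need not act properly, and existence depends on the space. De Sitter space has no compact quotient \cite{CM}, while anti de Sitter space has one exactly in odd dimensions \cite{Ku}. In non-constant curvature, the simply connected indecomposable Lorentzian symmetric spaces are the spaces $X_{p,q}(\lambda;\mu)$ of Cahen and Wallach \cite{CW}, where $\lambda\in(\RR^*)^p$ and $\mu\in(\RR^*)^q$.

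\medskip
{\bf Problem:} For which $(\lambda,\mu)$ does $X_{p,q}(\lambda;\mu)$ have a compact quotient?
\medskip

Kath and Olbrich solved this problem \cite[Thm.~7.9]{KO}. They obtain $\lambda$ from those roots of an integer polynomial that lie off the unit circle. They obtain $\mu$ from a so-called special constellation, built from the arguments of the other roots, together with an integer vector. Hanounah, Kath, Mehidi and Zeghib \cite{HKMZ} later extended the structure theory of the groups $\Gamma$ to homogeneous plane waves. Allout \cite{Al} studies decomposable spaces and refers to \cite{KO} for the problem above. We know of no second proof of the criterion.

Here we give a short one, which covers all $(p,q)$ and includes the supplement on minimal constellations; see Theorem~\ref{main}. As in \cite{KO}, we first reduce the problem to linear algebra and then put the linear data in normal form. The original proof has three laborious parts, and we replace each of them.

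The first part is the structure theory of discrete subgroups and their hulls \cite[Sections 3 and 4]{KO}. We construct no hull for $\Gamma$. One commutator identity places the translation parts of $\Gamma$ in a subspace on which the linear parts have integral characteristic polynomials (Section~\ref{discrete}). The distance to this subspace is an invariant function on $X$, and it yields the linear data directly (Section~\ref{proper}).

The second part is the construction of an invariant lattice on which a given alternating form is integral. In \cite[Lemmas 7.1 and 7.2]{KO} this requires a non-degeneracy argument, a realisation theorem for characteristic polynomials in ${\rm Sp}(n,\ZZ)$ and an adjustment of signs. We let the subspace spanned by the lattice move. The induced form then fills an open subset of a rational vector space, so it can be made rational (Lemma~\ref{rational}).

The third and longest part is the normal form \cite[Prop.~7.3]{KO}, which is proved there by several inductions on pseudo-special subspaces and charged directed graphs. We read it off from one non-zero term of a determinant and a decomposition of a forest into paths (Proposition~\ref{normal}).

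No result of \cite{KO} is used. Apart from elementary facts, the proof relies only on a textbook theorem of Auslander, which \cite{KO} uses as well. The longer route of \cite{KO} also describes the fundamental groups of all compact quotients, which we do not attempt.

We have borrowed several ideas. The mapping torus, the fixed point argument ending Section~\ref{proper} and the use of a graph on the eigenvalues come from \cite{KO}. The description of the isometries by solutions of a differential equation is classical. Derdzinski and Roter \cite{DR} used it to construct compact plane waves, and our good subspaces are the first-order subspaces of that theory, see \cite{Te}. Perturbing a form to a rational one is familiar from Tischler's theorem \cite{Ti}. Extracting a matching from a determinant goes back to Frobenius and K\H{o}nig.

One definition has to be corrected. In \cite[Section 7.2]{KO}, all entries of a block of Type~III are required to be non-zero. We require this only of the first and the last entry. The proof in \cite{KO} does not exclude a vanishing inner entry either, and Section~\ref{example} shows that the theorem is false if such an entry is forbidden. That section plays no part in the proof. All references to \cite{KO} are to the arXiv version.

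\subsection*{Some conventions}

A \emph{unit polynomial} is a monic polynomial in $\ZZ[x]$ with constant term $\pm1$. Roots and eigenvalues are counted with multiplicity, and $\spec(B)$ is the multiset of complex eigenvalues of a real linear operator $B$. We put $\RR^*=\RR\setminus\{0\}$.

\section{Cahen-Wallach spaces}

\subsection{Classification}

Let $n=p+q\ge1$ and $S=\diag(\lambda_1^2,\dots,\lambda_p^2,-\mu_1^2,\dots,-\mu_q^2)$. The Cahen-Wallach space $X=X_{p,q}(\lambda;\mu)$ of type $(p,q)$ is $\RR\times\RR^n\times\RR\ni(z,x,t)$ with the metric
$$2\,dz\,dt+|dx|^2+\langle Sx,x\rangle\,dt^2 .$$
The order and the signs of the entries of $\lambda$, and of those of $\mu$, do not affect the isometry class. Moreover, $(z,x,t)\mapsto(rz,x,t/r)$ is an isometry onto $X_{p,q}(r\lambda;r\mu)$, which we call \emph{rescaling} by $r$. There are no further coincidences among these spaces \cite{CW}; we need this fact only in Section~\ref{example}.

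\subsection{The isometry group}

Let $\fa$ be the space of solutions $u:\RR\to\RR^n$ of $\ddot u=Su$, with the symplectic form $\omega(u,v)=\langle u,\dot v\rangle-\langle\dot u,v\rangle$. The Heisenberg group $H=\RR\times\fa$ has the product
$$(c,u)(c',u')=(c+c'+\tfrac12\omega(u,u'),\,u+u')$$
and the centre $\fz=\RR\times0$. Let $K$ be the centraliser of $S$ in ${\rm O}(n)$. Substitution in the metric shows that $(c,u)\in H$ and $A=(s,\ph)\in\RR\times K$ act isometrically by
\begin{align}
(c,u)\cdot(z,x,t)&=\big(z+c-\langle\dot u(t),x+\tfrac12u(t)\rangle,\ x+u(t),\ t\big),\label{action}\\
A\cdot(z,x,t)&=(z,\ \ph x,\ t-s).\notag
\end{align}
We have $A(c,u)A^{-1}=(c,Au)$, where
$$(Au)(t)=\ph\,u(t+s).$$
This operator on $\fa$ preserves $\omega$. It is semisimple, because $\ph$ and $d/dt$ are commuting semisimple operators. We put $G=H\rtimes(\RR\times K)$ and recall a well-known fact.

\begin{lm}\label{iso}
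The group $G$ has index two in the isometry group of $X$.
\end{lm}

\begin{proof}
Since $G$ is transitive, it suffices to consider an isometry $F$ fixing the origin. Up to sign, the curvature tensor is $\sum S_{ij}(dx_i\wedge dt)\otimes(dx_j\wedge dt)$. Its kernel is $\RR\partial_z$, so $dF(\partial_z)=\kappa\partial_z$ for some $\kappa\neq0$. The elements $(0,u)$ with $u(0)=0$ fix the origin and $\partial_z$, and they are transitive on the null vectors at the origin with $dt=1$. So we may assume $dF(\partial_t)=\kappa^{-1}\partial_t$. Then $dF$ restricts to some $\ph\in{\rm O}(n)$ with $\ph^{-1}S\ph=\kappa^2S$. Hence $\kappa=\pm1$, $\ph\in K$ and $F(z,x,t)=(\kappa z,\ph x,\kappa t)$.
\end{proof}

\section{Discrete subgroups of the isometry group}\label{discrete}

We use the following theorem of Auslander \cite[Thm.~8.24]{Ra}. \emph{If $R$ is a closed connected solvable normal subgroup of a Lie group $G$ and $\Gamma\subset G$ is a discrete subgroup, then the closure of the image of $\Gamma$ in $G/R$ has a solvable identity component.}

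Let $\Gamma$ be a discrete subgroup of our group $G$. We write its elements as
$$\gamma=(c_\gamma,u_\gamma)A_\gamma,\qquad A_\gamma=(s_\gamma,\ph_\gamma),\qquad\text{so that}\quad u_{\gamma\delta}=u_\gamma+A_\gamma u_\delta .$$
Taking $R=H\rtimes\RR$, we see that the closure of $\{\ph_\gamma\}$ in $K$ contains a torus of finite index. After passing to a subgroup of finite index, we may and do assume that \emph{the elements $A_\gamma$ commute}.

Let $N=\Gamma\cap H$. Let $U$ be the linear span of $N$ in $H=\RR\times\fa$, and let $V$ be the projection of $U$ to $\fa$.

\begin{lm}\label{span}
The space $U$ is a subgroup of $H$ in which $N$ is cocompact. Each $A_\gamma$ preserves $V$, and the characteristic polynomial of $A_\gamma|_V$ is a unit polynomial.
\end{lm}

\begin{proof}
Conjugation by $\gamma$ is a linear map of $H$ which preserves $N$, fixes $\fz$ pointwise and induces $A_\gamma$ on $\fa$. If $N\cap\fz\ne0$, then $U=\RR\times V$ and $N$ projects to a lattice in $V$, which gives all assertions. If $N\cap\fz=0$, then $N$ is abelian, so $\omega$ vanishes on $V$. The product on $U$ is then vector addition, and $N$ is a lattice in $U$. Thus the characteristic polynomial of the conjugation on $U$ is a unit polynomial. It differs from that of $A_\gamma|_V$ by at most a factor $x-1$.
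\end{proof}

Let $C$ be the closure of $\{A_\gamma\}$ in $\RR\times K$, let $\fa^C$ be its fixed space, and put $E=V+\fa^C$. Conjugating $\Gamma$ by an element of $H$ changes none of $C$, $V$, $E$.

\begin{pr}\label{E}
{\rm (a)} The subgroup $C_E=\{A\in C\mid A|_E=1\}$ is open in $C$.

{\rm (b)} After conjugating $\Gamma$ by an element of $H$, we have $u_\gamma\in E$ for all $\gamma\in\Gamma$.
\end{pr}

\begin{proof}
(a) The group $C$ acts trivially on $E/V$. By Lemma~\ref{span} and continuity, the characteristic polynomial of $A|_E$ is integral for all $A\in C$. Near the identity it therefore equals $(x-1)^{\dim E}$, and there $A|_E=1$ by semisimplicity.

(b) The $A_\gamma$ commute and are semisimple, so $E$ has an invariant complement that is a direct sum of irreducible subspaces. Let $F$ be one of them. Some $1-A_\delta$ is non-zero on $F$, hence invertible on $F$. Conjugation by $(0,v)$ adds $(1-A_\gamma)v$ to $u_\gamma$. With a suitable $v\in F$ we make the $F$-component of $u_\delta$ vanish, without affecting components in the other summands. For any $\gamma\in\Gamma$, the commutator $\gamma\delta(\delta\gamma)^{-1}$ lies in $N$, so
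$$(1-A_\delta)u_\gamma-(1-A_\gamma)u_\delta=u_{\gamma\delta}-u_{\delta\gamma}\in V .$$
Hence the $F$-component of $u_\gamma$ vanishes too. We repeat this for every $F$.
\end{proof}

\section{Proper and cocompact actions}\label{proper}

For a subspace $V\subset\fa$ we write $V(t)=\{u(t)\mid u\in V\}$.

\begin{de}
A subspace $V\subset\fa$ is \emph{good} if $u\mapsto u(t)$ is an isomorphism $V\to\RR^n$ for every $t\in\RR$. A \emph{good pair} $(V,A)$ consists of a good subspace $V$ and an element $A=(s,\ph)\in\RR^*\times K$ such that $AV=V$ and the characteristic polynomial of $A|_V$ is a unit polynomial.
\end{de}

For a good pair, let $M\in\GL(n,\ZZ)$ be the direct sum of the companion matrices of the irreducible factors of that polynomial. Both $M$ and $A|_V$ are semisimple, so they are conjugate over $\RR$. In particular, $(V,A^m)$ is a good pair for every integer $m\ne0$.

The definition imposes no condition on $\omega$. The next lemma explains why none is needed.

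\begin{lm}\label{rational}
Let $(V,A)$ be a good pair. Then there is a linear map $j:\RR^n\to\fa$ with good image such that $Aj=jM$ and $\omega(j\ZZ^n,j\ZZ^n)\subset2\ZZ$.
\end{lm}

\begin{proof}
Let $\cJ$ be the vector space of linear maps $j:\RR^n\to\fa$ with $Aj=jM$. Put $j_t(y)=(jy)(t)$, and let $\cJ_0\subset\cJ$ be the set where all $j_t$ are invertible. It is non-empty, since $M$ is conjugate to $A|_V$. It is open, since $\ph j_{t+s}=j_tM$ allows us to test invertibility on a compact interval.

Let $\Omega$ be the space of $M$-invariant alternating forms on $\RR^n$. We claim that
$$\cJ_0\longrightarrow\Omega,\qquad j\longmapsto j^*\omega$$
is a submersion. Fix $j\in\cJ_0$ and $\beta\in\Omega$. The $\omega$-orthogonal space of $j\RR^n$ is $A$-invariant, so it has an $A$-invariant complement $W$. Since $\omega$ pairs $W$ and $j\RR^n$ perfectly, there is a unique linear map $h:\RR^n\to W$ with
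$$\omega(hy,jy')=\tfrac12\beta(y,y')\qquad\text{for all }y,y'\in\RR^n.$$
The map $AhM^{-1}$ satisfies the same equation, so $h\in\cJ$. The derivative of $j^*\omega$ in the direction $h$ is $\omega(h\,\cdot,j\,\cdot)+\omega(j\,\cdot,h\,\cdot)=\beta$, as claimed.

The image of $\cJ_0$ is therefore open in $\Omega$. As $\Omega$ is defined by rational linear equations, $j^*\omega$ is rational for some $j\in\cJ_0$. A suitable integer multiple of $j$ has the required properties.
\end{proof}

\begin{pr}\label{linear}
The space $X$ has a compact quotient if and only if there is a good pair.
\end{pr}

\begin{proof}
\emph{Construction part.} Let $(V,A)$ be a good pair and choose $j$ by Lemma~\ref{rational}. Then $\Lambda=\ZZ\times j\ZZ^n$ is a cocompact lattice in the group $U=\RR\times j\RR^n$, and $A$ normalises both. Since $j\RR^n$ is good, (\ref{action}) shows that
$$U\times\RR\longrightarrow X,\qquad(h,t)\longmapsto h\cdot(0,0,t)$$
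is a diffeomorphism. In these coordinates $\Lambda$ acts by left translations on $U$, and $A$ acts by $(h,t)\mapsto(AhA^{-1},t-s)$. Hence $\Lambda\rtimes\langle A\rangle$ acts properly and freely. The quotient is a mapping torus with compact fibre $\Lambda\backslash U$.

\smallskip
\emph{Classification part.} Let $\Gamma\backslash X$ be a compact quotient. We may pass to subgroups of finite index and to conjugates. By Lemma~\ref{iso} we may thus assume that $\Gamma$ is as in Section~\ref{discrete}, with all $u_\gamma\in E$, and we use the notation of that section. Because $u_\gamma(t)\in E(t)$ and $\ph_\gamma E(t)=E(t-s_\gamma)$, the function
$$d(z,x,t)=\dist(x,E(t))$$
is $\Gamma$-invariant. The subgroup $\{s_\gamma\}\subset\RR$ is non-zero, since otherwise $t$ would descend to an unbounded continuous function on the quotient. This leaves two cases.

\emph{Case 1: $\{s_\gamma\}$ is dense.} As $K$ is compact, $C$ projects onto $\RR$. So $C$ contains a one-parameter group $t\mapsto(t,e^{t\phi})$, and this lies in the open subgroup $C_E$. It follows that $u(t)=e^{-t\phi}u(0)$ for all $u\in E$. Hence every evaluation map is injective on $E$, and $d$ is continuous. By cocompactness $d$ is bounded, so $E(t)=\RR^n$ for all $t$. Thus $E$ and $(1,e^\phi)$ form a good pair, with polynomial $(x-1)^n$.

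\emph{Case 2: $\{s_\gamma\}=\ZZ s_\delta$ for some $\delta\in\Gamma$.} We show that $V$ is good; then $(V,A_\delta)$ is a good pair by Lemma~\ref{span}. The group $\Gamma_0=\{\gamma\mid s_\gamma=0\}$ acts cocompactly on each hyperplane $X_t=\RR\times\RR^n\times\{t\}$, because $\Gamma=\Gamma_0\langle\delta\rangle$ and only finitely many $\langle\delta\rangle$-translates of a compact set meet $X_t$. So $d$ is bounded on $X_t$, that is, $E(t)=\RR^n$. Consequently $C_E\cap K$ is trivial, and the compact group $C\cap K$ is finite by Proposition~\ref{E}(a). Thus $N$ has finite index in $\Gamma_0$ and acts cocompactly on $X_t$. It preserves $\dist(x,V(t))$, so $V(t)=\RR^n$.

Suppose that $0\ne u\in V$ and $u(t)=0$. Then $\dot u(t)\ne0$. Choose $c$ with $(c,u)\in U$ and $x$ with $\langle\dot u(t),x\rangle=c$. By (\ref{action}), the whole line $\RR(c,u)\subset U$ fixes $(0,x,t)$. But $U$ acts properly, since its cocompact subgroup $N$ does. This contradiction shows that $V$ is good.
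\end{proof}

\section{The criterion in terms of the parameters}

\subsection{Special constellations}

We recall the definitions of \cite[Section 7.2]{KO}. For $\mu\in\RR^q$ let $L_\mu=i\diag(\mu)$, acting on $\CC^q$. We consider pairs $(\mu,\phi)$, where $\phi$ is a real skew-symmetric matrix, that are direct sums of the following pieces:
\begin{itemize}
\item the \emph{line} $[\alpha]$, which is $\CC$ with $\mu=\alpha$ and $\phi=0$;
\item the \emph{plane} $[\rho,\rho']$, which is $\CC^2$ with $\mu=\frac{\rho+\rho'}2(1,1)$ and $\phi=\frac{\rho-\rho'}2\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
\end{itemize}
The operators $L_\mu$ and $\phi$ commute. Their sum $B=L_\mu+\phi$ is skew-Hermitian, with eigenvalue $i\alpha$ on $[\alpha]$ and eigenvalues $i\rho,i\rho'$ on $[\rho,\rho']$.

A \emph{block} $P$ is one of the following sums, together with the multiset $\rho(P)$:
$$\begin{array}{lll}
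\text{Type}&P&\rho(P)\\ \hline
\text{I}&[0]&\{0\}\\
\text{II}&[\rho,\rho'],\quad(\rho,\rho')\ne(0,0)&\{\pm\rho\}\\
\text{III}&[\rho_1]\oplus[\rho_1,\rho_2]\oplus\dots\oplus[\rho_{m-1},\rho_m]\oplus[\rho_m]&\{\pm\rho_1,\dots,\pm\rho_m\}\\
\text{IV}&[\rho_1]\oplus[\rho_1,\rho_2]\oplus\dots\oplus[\rho_{m-1},\rho_m]&\{\pm\rho_1,\dots,\pm\rho_{m-1},0\}
\end{array}$$
Here $\pm\rho$ always stands for two members. In Types III and IV we require that $m\ge2$, that $\rho_1\ne0$, and that the \emph{entries} $\rho_1,\dots,\rho_m$ have distinct absolute values. Moreover, $\rho_m\ne0$ in Type~III and $\rho_m=0$ in Type~IV. We call $|\rho_1|$ and $|\rho_m|$ the \emph{ends} of the block. As announced, an inner entry of a block of Type~III may vanish.

A \emph{special constellation} $\cP$ of dimension $q$ is a direct sum of blocks of total dimension $q$ in which no two blocks of Type III or IV share an end. It determines a pair $(\mu(\cP),\phi(\cP))$, the corresponding operator $B(\cP)$, and the union $\rho(\cP)$ of the multisets $\rho(P)$. It is \emph{minimal} if every $e^{tB(\cP)}$, $t\in\RR$, lies in the closure of the group generated by $e^{2\pi B(\cP)}$.

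\begin{de}
For $\mu\in\RR^q$, a real $q$-dimensional subspace $V\subset\CC^q$ is \emph{$\mu$-good} if $e^{tL_\mu}V\cap\RR^q=0$ for all $t\in\RR$. A tuple $\uk\in\ZZ^q$ is \emph{$\cP$-admissible} if $L_\uk$ commutes with $\phi(\cP)$, no entry of $\mu(\cP)+\uk$ vanishes, and there is a $\uk$-good $B(\cP)$-invariant subspace $V$ with $\spec(B(\cP)|_V)=i\rho(\cP)$.
\end{de}

By a \emph{change of coordinates} we mean a permutation of the coordinates of $\CC^q$ combined with complex conjugation of some of them. It preserves $\RR^q$ and acts on all operators $L_\mu$ by one signed permutation of $\mu$. Such changes give
\begin{equation}\label{moves}
[\alpha]\cong[-\alpha],\qquad[\rho,\rho']\cong[\rho',\rho]\cong[-\rho,-\rho'],\qquad[\alpha]\oplus[\alpha]=[\alpha,\alpha].
\end{equation}

\begin{pr}\label{normal}
Let $(\mu,\phi)$ be a sum of lines and planes, and let $V$ be a $B$-invariant real subspace with $\CC^q=V\oplus\RR^q$. Then a change of coordinates turns $(\mu,\phi)$ into $(\mu(\cP),\phi(\cP))$ for a special constellation $\cP$ with $\spec(B|_V)=i\rho(\cP)$.
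\end{pr}

\begin{proof}
By (\ref{moves}) we may assume that there is no plane $[0,0]$ and that the lines $[\alpha]$ with $\alpha\neq0$ have distinct values $|\alpha|$.

We have $V=\bigoplus_{r\ge0}V_r$, where $V_r=V\cap\ker(B^2+r^2)$. For $r>0$ the dimension of $V_r$ is even, since $B/r$ is a complex structure on it. Choose a basis of $V$ adapted to this decomposition. The map $\Im:V\to\RR^q$ is an isomorphism, so some term in the Leibniz expansion of its determinant is non-zero. We can therefore number the basis $v_1,\dots,v_q$ so that the $j$-th coordinate of $v_j$ is non-zero. Give the $j$-th coordinate the \emph{label} $r$ if $v_j\in V_r$. Since the projections to the lines and planes commute with $B$, we obtain:
\begin{enumerate}
\item[(i)] each $r\ge0$ occurs as a label exactly $\dim V_r$ times;
\item[(ii)] the label of $[\alpha]$ is $|\alpha|$, and each label of $[\rho,\rho']$ is $|\rho|$ or $|\rho'|$.
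\end{enumerate}

Regard every plane with two different labels as an edge joining these labels. Among all labellings satisfying (i) and (ii), choose one with the fewest edges. The resulting multigraph is a forest. Indeed, if it had a cycle, possibly of length two, we could orient the cycle and give both coordinates of each of its edges the label of the head. This would preserve (i) and (ii) and reduce the number of edges.

Each label $r>0$ occurs an even number of times, and on at most one line. Hence $r>0$ has odd degree exactly if it is the label of a line. The edges of a forest can be partitioned into paths so that each vertex of odd degree is an endpoint of exactly one path and no other vertex is an endpoint: remove a path between two leaves and use induction.

Let $r_1,\dots,r_m$ be the vertices of one of these paths, in order and with $r_1\ne0$. Going along the path and using (\ref{moves}), we write its planes as $[\rho_1,\rho_2],\dots,[\rho_{m-1},\rho_m]$ with $|\rho_j|=r_j$. We add the line with label $r_1$, written as $[\rho_1]$, and, if $r_m\ne0$, the line with label $r_m$, written as $[\rho_m]$. This gives a block of Type III or IV. These blocks have no common ends and use every non-zero line exactly once.

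The lines $[0]$ are blocks of Type~I. Every remaining plane has two equal labels. Written as $[\rho,\rho']$ with label $|\rho|$, it is a block of Type~II. We have obtained a special constellation $\cP$. In each block $P$, the labels are the absolute values of the members of $\rho(P)$. By (i), the multisets $i\rho(\cP)$ and $\spec(B|_V)$ have the same absolute values. Both are purely imaginary and symmetric about $0$, so they agree.
\end{proof}

\subsection{The main theorem}

\begin{theo}[Kath-Olbrich]\label{main}
A Cahen-Wallach space $X$ of type $(p,q)$ has a compact quotient if and only if there are
\begin{enumerate}
\item[(a)] a unit polynomial $f$ of degree $p+q$ with exactly $q$ roots on the unit circle,
\item[(b)] a special constellation $\cP$ of dimension $q$ such that these $q$ roots are the numbers $e^{2\pi i\rho}$, $\rho\in\rho(\cP)$,
\item[(c)] a $\cP$-admissible tuple $\uk\in\ZZ^q$,
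\end{enumerate}
for which
\begin{equation}\label{param}
X\cong X_{p,q}\big(\log|\nu_1|,\dots,\log|\nu_p|;\ 2\pi(\mu(\cP)+\uk)\big),
\end{equation}
where $\nu_1,\dots,\nu_p$ are the other roots of $f$. In this case the data can be chosen so that $\cP$ is minimal and no root of unity other than $1$ is a root of $f$.
\end{theo}

\begin{proof}
For $X=X_{p,q}(\lambda;\mu)$, split $\fa=\fa_R\oplus\fa_I$ into the solutions with values in $\RR^p$ and in $\RR^q$. We identify $w\in\CC^q$ with the element $t\mapsto\Im(e^{tL_\mu}w)$ of $\fa_I$. A subspace is then $\mu$-good exactly if all its evaluation maps are isomorphisms onto $\RR^q$.

Suppose that $\mu=\mu'+\uk$, where $(\mu',\phi)$ is a sum of lines and planes, $\uk\in\ZZ^q$, and $L_\uk$ commutes with $\phi$. Put $B=L_{\mu'}+\phi$. Then $e^{t\phi}e^{tL_\mu}=e^{tL_\uk}e^{tB}$, and $e^{t\phi}$ is real. This has two consequences:
\begin{enumerate}
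\item[(A)] the element $(2\pi,e^{2\pi\phi})$ acts on $\fa_I$ as $e^{2\pi B}$;
\item[(B)] a $B$-invariant subspace is $\mu$-good if and only if it is $\uk$-good.
\end{enumerate}

\emph{Construction part.} Let $f,\cP,\uk$ be given. After rescaling, the space (\ref{param}) has the parameters $\lambda_j=\frac1{2\pi}\log|\nu_j|$ and $\mu=\mu(\cP)+\uk$. Choose $\ph_R\in{\rm O}(p)$ commuting with $\diag(\lambda)$ so that $\ph_Re^{2\pi\diag(\lambda)}$ has the eigenvalues $\nu_1,\dots,\nu_p$: take a sign for each real root and a plane rotation for each conjugate pair. Put
$$V_R=\{t\mapsto e^{t\diag(\lambda)}y\mid y\in\RR^p\},\qquad A=\big(2\pi,\ \ph_R\oplus e^{2\pi\phi(\cP)}\big),$$
and let $V_I\subset\CC^q$ be the subspace provided by admissibility. By (B), $V_R\oplus V_I$ is good. By (A), it is $A$-invariant with characteristic polynomial $f$. Proposition~\ref{linear} yields a compact quotient.

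\smallskip
\emph{Classification part.} Let $X=X_{p,q}(\lambda;\mu)$, with all $\mu_j>0$, have a compact quotient. By Proposition~\ref{linear} there is a good pair $(V,A)$. Replacing $A$ by $A^{\pm2}$ and rescaling, we may assume that $A=(2\pi,\ph)$ and that $\ph$ has determinant $1$ on each eigenspace of $S$. In suitable orthonormal coordinates on these eigenspaces, $\ph|_{\RR^q}=e^{2\pi\psi}$, where $(\mu,\psi)$ is a sum of lines and planes.

Choose a $\QQ$-subspace $D\subset\RR$ with $D\cap\QQ=0$ such that all entries of $\mu$ and $\psi$ lie in $\QQ\oplus D$. Replacing $A$ by $A^m$ and rescaling by $m$ multiplies these entries by $m$. So we may assume that they lie in $\ZZ\oplus D$. Let $(\mu',\phi)$ be the entrywise $D$-component of $(\mu,\psi)$, and put $\uk=\mu-\mu'\in\ZZ^q$. Then $(\mu',\phi)$ is a sum of lines and planes, and $e^{2\pi\phi}=e^{2\pi\psi}$. The tuple $\uk$ has equal entries on each plane, so $L_\uk$ commutes with $\phi$. Thus (A) and (B) apply, and $B=L_{\mu'}+\phi$ has its spectrum in $iD$.

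Let $f$ be the characteristic polynomial of $A|_V$. The eigenvalues of $A$ have modulus $1$ on $\fa_I$, and modulus $e^{\pm2\pi l}$ on the solutions with values in $\ker(S-l^2)$, $l>0$. So $V$ is the direct sum of its intersections with these spaces. Evaluation maps the summands isomorphically onto $\RR^q$ and $\ker(S-l^2)$, respectively. Hence $V_I=V\cap\fa_I$ is $\mu$-good, $f$ satisfies (a), and $\log|\nu_j|=\pm2\pi\lambda_j$ in a suitable order.

The map $\rho\mapsto e^{2\pi i\rho}$ is injective on $D$. Therefore $B$ is a polynomial in $e^{2\pi B}=A|_{\fa_I}$ and preserves $V_I$. By (B), $V_I$ is $\uk$-good. Now apply Proposition~\ref{normal} to $(\mu',\phi)$ and $V_I$, and carry $\mu$ and $\uk$ along in the change of coordinates. We obtain a special constellation $\cP$ with $\mu=\mu(\cP)+\uk$ for which (b), (c) and (\ref{param}) hold.

The last assertion follows from $D\cap\QQ=0$. First, $e^{2\pi i\rho}$ with $\rho\in D$ is a root of unity only for $\rho=0$. Second, diagonalise $B$ on $\CC^q$, with eigenvalues $i\sigma_1,\dots,i\sigma_q$. An integer combination of the $\sigma_j$ that lies in $\ZZ$ is zero. So every character of the diagonal torus that is trivial on $e^{2\pi B}$ is trivial on all $e^{tB}$. A closed subgroup of a torus is the common kernel of the characters trivial on it, so $\cP$ is minimal.
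\end{proof}

\section{Blocks with a vanishing inner entry}\label{example}

We finally show that the correction to the definition of Type~III cannot be avoided. The example adapts the constructions in \cite[Prop.~6.5 and Ex.~6.11]{KO}. We use the six exponentials theorem \cite[Chapter 1]{Wa}: \emph{if $x_1,x_2$ and $y_1,y_2,y_3$ are two $\QQ$-linearly independent families of complex numbers, then some $e^{x_iy_j}$ is transcendental.}

The Salem polynomial $g=x^6-x^4-x^3-x^2+1$ is irreducible and has roots $\tau^{\pm1}$, $e^{\pm2\pi ia_1}$, $e^{\pm2\pi ia_2}$ with $\tau>1$ and $a_j\in\RR$. The numbers $1,a_1,a_2$ are linearly independent over $\QQ$. To see this, apply a Galois automorphism sending $e^{2\pi ia_j}$ to $\tau$ to a multiplicative relation, and take absolute values.

\begin{pr}
Let $l=\frac1{2\pi}\log\tau$ and $\mu=(\frac{a_1}2,\frac{a_1}2,\frac{a_2}2,\frac{a_2}2,1-a_1,1-a_2,2)$. Then $X=X_{2,7}(l,l;\mu)$ has a compact quotient. For all data $f,\cP,\uk$ describing $X$ as in Theorem~\ref{main}, minimal or not, $\cP$ has a block of Type~III with a vanishing entry.
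\end{pr}

\begin{proof}
Let $W=\{(w+y,\,i(w-y),\,w)\mid w\in\CC,\ y\in\RR\}$. If $\xi\in W$ and $\Re(\xi_1e^{it},\xi_2e^{it},\xi_3e^{2it})=0$, then the first two equations give $we^{2it}=-y$, and the third gives $\xi=0$. Let $V_I$ consist of the solutions with values in $\CC^2\oplus\RR^3=\RR^7$ whose components are
$$\xi_je^{ia_jt/2}+\eta_je^{-ia_jt/2},\qquad\Re\big(\eta_je^{i(1-a_j)t}\big),\qquad\Re\big(\xi_3e^{2it}\big)\qquad(j=1,2),$$
where $\xi\in W$ and $\eta\in\CC^2$. If such a solution vanishes at $t$, then $\eta_j=-\xi_je^{ia_jt}$, so $\xi=0$ and $\eta=0$. Thus $V=\{(y_1e^{lt},y_2e^{-lt})\}\oplus V_I$ is good. Let $A=(2\pi,\ph)$, where $\ph$ multiplies the $j$-th copy of $\CC$ by $e^{-\pi ia_j}$ and fixes the other coordinates. Then $A$ fixes $\xi$ and multiplies $\eta_j$ by $e^{-2\pi ia_j}$. So $(V,A)$ is a good pair with polynomial $(x-1)^3g$, and $X$ has a compact quotient.

Now let $f,\cP,\uk$ describe $X$. Then $\tilde\mu=\mu(\cP)+\uk$ equals $c\mu$ up to order and signs, for some $c>0$. Let $m_1,m_2,m_3$ be the entries of $\mu(\cP)$ in the coordinates belonging to $1-a_1$, $1-a_2$, $2$. Since $\phi(\cP)$ commutes with $L_{\tilde\mu}$, it vanishes on these coordinates. The subspace $V'$ provided by admissibility is $\tilde\mu$-good by (B). It projects onto each coordinate $\CC$, since a real line would at some time be rotated into $\RR$. Hence $\{\pm m_j\}\subset\rho(\cP)$ as multisets, and each $e^{2\pi im_j}$ is algebraic. The six exponentials theorem for $(1,c)$ and $2\pi i(1-a_1,1-a_2,2)$ gives $c\in\QQ$.

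Modulo $\QQ$ and up to signs, $m_1,m_2,m_3$ are therefore $ca_1,ca_2,0$, and the other entries of $\mu(\cP)$ are $ca_1/2$ and $ca_2/2$, twice each. So $\rho(\cP)=\{\pm m_1,\pm m_2,\pm m_3,0\}$. The two entries of $\mu(\cP)$ on a plane are equal, and each line $[\alpha]$ has $\alpha\in\rho(\cP)$. Thus $\cP$ consists of the three lines $[m_j]$ and two planes $[\rho,\rho']$, with $\rho+\rho'\in\pm ca_j+\QQ$.

Suppose $m_3\neq0$. There is at most one block of Type~IV, so $\cP$ consists of one block of Type~III and one of Type~IV, each containing one plane. The spectra of $B(\cP)^2$ on them are disjoint, so $V'$ splits accordingly. The block of Type~IV thus yields a good subspace for parameters $(\alpha,\frac{a_j}2,\frac{a_j}2)$ with $\alpha\in\{1-a_1,1-a_2,2\}$. The determinant of its evaluation map at $t$ is a real trigonometric polynomial with frequencies among $\pm\alpha$ and $\pm\alpha\pm a_j$. None of these is zero, so the determinant has mean zero and vanishes somewhere. This contradicts goodness.

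Hence $m_3=0$, and $[m_1]$, $[m_2]$ belong to one block of Type~III. No plane has $\rho+\rho'=\pm m_1\pm m_2$, so this block has an inner entry. That entry lies in $\rho(\cP)$ and differs from $\pm m_1$ and $\pm m_2$, so it is $0$.
\end{proof}

\begin{thebibliography}{HKMZ}

\bibitem[Al]{Al} Allout, S., {\sl Closed locally symmetric spacetimes.} arXiv:2610.25542.

\bibitem[Bo]{Bo} Borel, A., {\sl Compact Clifford-Klein forms of symmetric spaces.} Topology {\bf 2} (1963), 111--122.

\bibitem[CW]{CW} Cahen, M., Wallach, N., {\sl Lorentzian symmetric spaces.} Bull. Amer. Math. Soc. {\bf 76} (1970), 585--591.

\bibitem[CM]{CM} Calabi, E., Markus, L., {\sl Relativistic space forms.} Ann. of Math. {\bf 75} (1962), 63--76.

\bibitem[DR]{DR} Derdzinski, A., Roter, W., {\sl Compact pseudo-Riemannian manifolds with parallel Weyl tensor.} Ann. Global Anal. Geom. {\bf 37} (2010), 73--90.

\bibitem[HKMZ]{HKMZ} Hanounah, M., Kath, I., Mehidi, L., Zeghib, A., {\sl Topology and dynamics of compact plane waves.} arXiv:2309.14955.

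\bibitem[KO]{KO} Kath, I., Olbrich, M., {\sl Compact quotients of Cahen-Wallach spaces.} Mem. Amer. Math. Soc. {\bf 262} (2019), no.~1264; arXiv:1501.01474.

\bibitem[Ku]{Ku} Kulkarni, R., {\sl Proper actions and pseudo-Riemannian space forms.} Adv. Math. {\bf 40} (1981), 10--51.

\bibitem[Ra]{Ra} Raghunathan, M.\,S., {\sl Discrete subgroups of Lie groups.} Springer, 1972.

\bibitem[Te]{Te} Terek, I., {\sl Compact plane waves with parallel Weyl curvature.} arXiv:2407.07261.

\bibitem[Ti]{Ti} Tischler, D., {\sl On fibering certain foliated manifolds over $S^1$.} Topology {\bf 9} (1970), 153--154.

\bibitem[Wa]{Wa} Waldschmidt, M., {\sl Diophantine approximation on linear algebraic groups.} Springer, 2000.

\end{thebibliography}
\end{document}
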